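\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\EW}{\mathbb E^W_{n\le N}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\LB}{L_{\mathrm{Bohr}}}
\newcommand{\LN}{L_{\mathrm{nil}}}
\newcommand{\one}{\mathbf 1}
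\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\nT}[1]{\|#1\|_{\T}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

\title{Exact criteria for thickness and recurrence\\ along Hardy-field sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_1,\dots,f_k$ be functions of polynomial growth in a Hardy field. We study the set of $n$ for which a dense set $E\subset\N$ contains a configuration $a,a+[f_1(n)],\dots,a+[f_k(n)]$. Bergelson, Moreira and Richter gave sufficient conditions for this return set to be thick or nonempty, and Ouyang, Rodr\'iguez-Mart\'in, Xu and Zhang found Bohr obstructions. We give necessary and sufficient conditions, valid for all tuples, when returns and blocks of returns are measured by a suitably weighted density. Thickness is governed by one number $\kappa(f)$, with threshold $1/2$ and no homothety. Recurrence is governed by an intersectivity condition on a subspace of the real span of the $f_i$. For real polynomials we obtain an exact criterion for infinitely many returns, which is decidable when the coefficients are algebraic. Bohr sets are the only obstructions to recurrence in density for $k\le2$, but not for $k=3$. Finally, we construct logarithmico-exponential functions whose return set is thick for every Bohr set, yet finite for another dense set.
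\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 37A44; Secondary 11B30, 37A17.

\smallskip
\noindent\textbf{Keywords.} Hardy fields, multiple recurrence, thick sets, Bohr sets, intersective polynomials, nilflows.

\section{Introduction and main results}

\subsection{Background and earlier criteria}

Our aim is to decide which rounded Hardy-field sequences can serve as the differences in Szemer\'edi's theorem. A \emph{Hardy tuple} is a tuple $f=(f_1,\dots,f_k)$ of functions of polynomial growth in one Hardy field. The field is taken to contain $\R[t]$ and, as in \cite{BMR}, to be shift-invariant. Put $[x]=\lfloor x+\frac12\rfloor$; the floor function is covered by passing to $f_i-\frac12$. For $E\subset\N$ let $d^*(E)$ be its upper Banach density, and set
\begin{align*}
R_f(E)&=\{n\in\N:\ \{a,a+[f_1(n)],\dots,a+[f_k(n)]\}\subset E\text{ for some }a\},\\
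S_f(E)&=\{n\in\N:\ [f_i(n)]\in E-E\text{ for all }i\}.
\end{align*}
Thus $R_f(E)\subset S_f(E)$. A set is \emph{thick} if it contains arbitrarily long intervals. A \emph{basic Bohr set}, with frequencies $\omega_j$ and radius $\varepsilon$, is a set $\{n\in\N:\nT{n\omega_j}<\varepsilon,\ 1\le j\le d\}$, where $\nT{\cdot}$ is the distance to $\Z$.

A nonzero $P\in\Z[t]$ is \emph{intersective} if it has a root modulo every positive integer. For integer polynomials $f_i$, Bergelson, Leibman and Lesigne \cite{BLL} proved that $R_f(E)$ is nonempty for all dense $E$ exactly when one intersective polynomial divides every $f_i$.

For Hardy tuples there are sufficient conditions. Let $\nabla(f)$ be the real span of the $f_i$ and all their derivatives, and put
\[
L=\{\lambda\in\R^k:\ \lambda\cdot f=p_\lambda+o(1)\text{ for some }p_\lambda\in\R[t]\}.
\]
We call the $p_\lambda$ the \emph{shadows} of $f$.

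\begin{theorem}[Bergelson--Moreira--Richter {\cite[Corollary A4, Theorem A]{BMR}}]\label{t:BMR}
Let $E$ have positive upper density.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If no function in $\nabla(f)$ has a finite nonzero limit, then $R_f(E)$ is thick.
\item $R_f(E)\ne\varnothing$ if one intersective polynomial divides all shadows, or if no nontrivial real combination of the $f_i$ stays at bounded distance from an integer polynomial.
\end{enumerate}
\end{theorem}

Bergelson and Reilly \cite{BR} recently obtained finer information on these return sets by using rapidly growing weights, again under sufficient conditions. In the opposite direction there is the following result, which was proved for any rounding map $\rho:\R\to\Z$ with $K_\rho=\sup_x|\rho(x)-x|<\infty$. We quote it for $[\cdot]$.

\begin{theorem}[Ouyang--Rodr\'iguez-Mart\'in--Xu--Zhang {\cite[Theorems A--C]{ORXZ}}]\label{t:ORXZ}
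In each of the following cases the conclusion holds for some basic Bohr set $E$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If a function in $\nabla(f')$ has a finite nonzero limit, then $S_f(E)$ is not thick.
\item If a function in $\nabla(f)$ has a finite nonzero limit, then $S_{Mf}(E)$ is not thick for some $M\in\N$.
\item If $\liminf_n\nT{\lambda\cdot f(n)}>\frac12\|\lambda\|_1$ for some $\lambda\in\R^k$, then $S_f(E)$ is finite.
\end{enumerate}
\end{theorem}

The factor $M$ in (b) cannot be omitted \cite{ORXZ}, and the two theorems leave the following open.

\begin{question}
Exactly which Hardy tuples have thick, or large, return sets for all dense $E$? Is it enough to test Bohr sets?
\end{question}

\subsection{Main results}

Slowly growing functions require weighted densities. Following \cite{BMR}, call a function $W$ in the Hardy field \emph{compatible} with $f$ if $W\to\infty$, $W(t)=O(t)$, and every unbounded $g\in\nabla(f)+\R[t]$ satisfies $|g|/\log W\to\infty$. Such a $W$ always exists \cite{BMR}, and we fix one. Upper and lower \emph{$W$-density} are defined by the averages
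\[
\EW x_n=\frac1{W(N)}\sum_{n\le N}\bigl(W(n+1)-W(n)\bigr)x_n.
\]
For linear combinations of real powers of $t$ one may take $W(t)=t$, which gives ordinary density. A set $R$ is \emph{densely thick} if, for each $\ell$, the set of $n$ with $n,\dots,n+\ell\in R$ has positive upper $W$-density.

Our first result concerns thickness. Define $\kappa(f)\in[0,\infty]$ by
\[
\kappa(f)=\sup\bigl\{b\in\R:\ \lambda\cdot f+h\to b\text{ for some }\|\lambda\|_1\le1,\ h\in\nabla(f')\bigr\}.
\]
An \emph{extremal combination} is a finite sum $g(t)=\sum_{i}\sum_{j\ge0}m_{ij}f_i(t+j)$, with integers $m_{ij}$ not all zero, that tends to $\frac12\sum|m_{ij}|$.

\begin{mainthm}[Thickness]\label{A}
Let $f$ be a Hardy tuple with unbounded entries.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $\kappa(f)<\frac12$, or if $\kappa(f)=\frac12$ and there is no extremal combination, then $R_f(E)$ is densely thick whenever $d^*(E)>0$.
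\item If $\kappa(f)>\frac12$, then $S_f(E)$ is not thick for some basic Bohr set $E$. The same holds with any rounding map $\rho$ in place of $[\cdot]$ if $\kappa(f)>K_\rho$.
\item If $\kappa(f)=\frac12$ and $g$ is an extremal combination, then $S_f(M\N)$ is not densely thick for some $M\in\N$. If $g(t)\ge\lim g$ for large $t$, this set is not thick.
\end{enumerate}
\end{mainthm}

A bounded entry has eventually constant rounding, so it can either be deleted or is obstructed by some $M\N$; part (b) does not use unboundedness. Theorem~\ref{t:BMR}(a) is the case $\kappa=0$, and Theorem~\ref{t:ORXZ}(a) is the case $\kappa=\infty$. The hypothesis of Theorem~\ref{t:ORXZ}(b) says that $\kappa>0$. Since $\kappa(Mf)=M\kappa(f)$, every $M>1/(2\kappa)$ works there, and no $M<1/(2\kappa)$ does.

We turn to recurrence. Put
\[
\cR=\{\lambda\in L:p_\lambda\in\Q[t]+\R\},\qquad \LB=\spn_\R\cR,\qquad \Lambda=\cR\cap\Z^k.
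\]
For a subspace $L'\subset L$ let
\[
C(L')=\{c\in\R^k:\text{ one intersective polynomial divides all }p_\lambda-\lambda\cdot c,\ \lambda\in L'\},
\]
with divisibility in $\R[t]$. The point $c$ will be a limiting rounding error. Let $I=[-\frac12,\frac12]^k$. Call $c$ \emph{admissible} if $c\in I$ and $m\cdot c<\frac12\|m\|_1$ for all nonzero $m\in\Lambda$. Every point of the interior $I^\circ$ is admissible.

We say that $f$ is \emph{reduced} if no $f_i$ equals $q+o(1)$ with $q\in\Q[t]$ and $q(\Z)\cap(\frac12+\Z)\ne\varnothing$. This costs no generality: adding a small constant of suitable sign to such an $f_i$ removes the coincidence without changing $[f_i(n)]$ for large $n$. We say that $f$ is \emph{resonant} if $p_m-\frac12\|m\|_1$ is divisible by an intersective polynomial for some nonzero $m\in\Lambda$.

The next result is the exact form of Theorem~\ref{t:ORXZ}(c).

\begin{mainthm}[Simultaneous returns]\label{B}
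For a reduced Hardy tuple $f$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $S_f(E)$ has positive lower $W$-density whenever $d^*(E)>0$.
\item $S_f(E)$ has positive upper $W$-density for every basic Bohr set $E$.
\item $C(\LB)$ contains an admissible point.
\end{enumerate}
If the $f_i$ are real polynomials, or if $f$ is not resonant, then ``positive density'' may be replaced by ``infinite'' in \textup{(i)} and \textup{(ii)}.
\end{mainthm}

For $R_f(E)$ the space $\LB$ has to be enlarged. Choose $p\in\R[t]^k$ with $\lambda\cdot p=p_\lambda$ for $\lambda\in L$. For $v\in\R^k$ write $\tilde v=(0,v)\in\R^{k+1}$, let $\one=(1,\dots,1)$, and for $n\in\Z$ put
\[
Y_n=p(n)+L^\perp,\qquad \tilde Y_n=\{\tilde y+x\one:\ y\in Y_n,\ x\in\R\}.
\]
Let $Y$ and $\tilde Y$ be the unions of these sets over $n$. For a strictly upper triangular real $d\times d$ matrix $A$, set $e_A(y)=e^{y_0A}\otimes\dots\otimes e^{y_kA}$. A \emph{unipotent identity} $(A,u,q)$ is a relation
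\begin{equation}\label{e:id}
e_A(y)\,u=q(n)\qquad(n\in\Z,\ y\in\tilde Y_n),
\end{equation}
where $u\in(\R^d)^{\otimes(k+1)}$ and the coordinates of $q$ lie in $\Q[t]$. Define
\[
\cN=\{v\in\R^k:\ e_A(\tilde v)u=u\text{ for every unipotent identity}\},\qquad \LN=\cN^\perp .
\]
We will see that $\LB\subset\LN\subset L$. By a \emph{nil-Bohr set} we mean the set of times $n\in\N$ at which a point of a nilflow returns to a given neighborhood of itself.

\begin{mainthm}[Multiple recurrence]\label{C}
For a reduced Hardy tuple $f$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $R_f(E)$ has positive lower $W$-density whenever $d^*(E)>0$.
\item $R_f(E)$ has positive upper $W$-density for every nil-Bohr set $E$.
\item $C(\LN)$ contains an admissible point.
\end{enumerate}
If the $f_i$ are real polynomials, or if $f$ is not resonant, then ``positive density'' may be replaced by ``infinite'' in \textup{(i)} and \textup{(ii)}.
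\end{mainthm}

In particular, the criterion of \cite{BLL} extends to all real polynomials. Although $\LN$ is defined by infinitely many identities, it can often be determined.

\begin{mainthm}[Computing the criterion]\label{D}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item We have $\LN=\LB$ in each of the following cases: $p_\lambda$ is constant for all $\lambda\in\cR$; no nontrivial real combination of the $f_i$ is bounded; $k\le2$.
\item There is an algorithm which, given polynomials $f_1,\dots,f_k$ with real algebraic coefficients, computes $\LN$ and decides whether $R_f(E)$ is infinite for all $E$ with $d^*(E)>0$.
\end{enumerate}
\end{mainthm}

The two conditions in Theorem~\ref{t:BMR}(b) say that $0\in C(L)$ and that $\cR=\{0\}$, so both are special cases. Theorems~\ref{B} and~\ref{C} also supply the correct replacement for the condition proposed in \cite[Question 6.5]{BMR} and refuted in \cite{ORXZ}.

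Our first example shows both behaviors at the threshold, and the second shows that $k\le2$ is optimal in Theorem~\ref{D}(a).

\begin{example}[The threshold]\label{x1}
Let $f=(t^{3/2},\beta t^{3/2}+b)$ with $\beta\neq0$. Then $R_f(E)$ is thick for all $E$ with $d^*(E)>0$ if and only if either $2|b|<1+|\beta|$, or $2|b|=1+|\beta|$ and $\beta$ is irrational.
\end{example}

\begin{example}[An obstruction that is not Bohr]\label{x2}
Let $F(t)=t^3+\sqrt2t^2+1$. If $d^*(E)>0$, then $R_{(t,F)}(E)$ and $S_{(t,2t,F)}(E)$ have positive lower density. So does $R_{(t,2t,F)}(E)$ if $E$ is a basic Bohr set. However, $R_{(t,2t,F)}(E)$ is empty for some $E$ of positive density.
\end{example}

Theorem~\ref{A} decides dense thickness for all tuples. It also decides plain thickness, with Bohr sets as the only obstructions, except in one case: $\kappa=\frac12$, extremal combinations exist, and all of them approach their limits strictly from below. In that case testing Bohr sets is not enough.

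\begin{example}[Failure of the Bohr test for plain thickness]\label{x3}
Let $h=\sqrt{\log t}$ and $g=th+\alpha\sqrt t$. For a suitable $\alpha>0$, the tuple
\[
f=\Bigl(h-\tfrac12,\ \ h+\tfrac12-\tfrac1{t\sqrt h},\ \ g-\tfrac12,\ \ g+\tfrac12-\tfrac3{\sqrt h}\Bigr)
\]
has $R_f(E)$ thick for every basic Bohr set $E$, while $S_f(E_0)$ is finite for some $E_0$ with $d^*(E_0)>0$.
\end{example}

\begin{remark}
We give no criterion for plain thickness in this exceptional case, nor for return sets of density zero of resonant non-polynomial tuples. These are shrinking-target problems; in the proof of Example~\ref{x3} an arbitrary set of integers can be encoded in $\alpha$. The example also shows that the last sentence of Theorem~\ref{B} is false without its hypothesis.
\end{remark}

As in \cite{BLL,BMR}, we reduce recurrence to nilsystems. The main new step, Proposition~\ref{p:closure}, describes algebraically which translates of the diagonal lie in its orbit closure. For integer polynomials such orbit closures are studied in \cite{Lei10,OQY}.

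\section{Preliminaries}

\subsection{Shadows and rounding errors}

We use freely that Hardy functions have eventually constant sign, that a bounded one converges and has derivative tending to $0$, and that high derivatives of one of polynomial growth tend to $0$. By the definition of $L$, the distance from $f(n)$ to $Y_n$ tends to $0$. The set $\cR$ is a vector space over $\Q$, so $\Lambda$ is the set of all integer points in its real span. Write
\[
r(n)=f(n)-[f(n)]\in I,\qquad V=\Lambda^\perp .
\]

The first lemma is a variant of \cite[Proposition 6.1]{BLL}.

\begin{lemma}\label{l:int}
For $\mathcal Q\subset\Q[t]+\R$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item One intersective polynomial $P$ divides all members of $\mathcal Q$.
\item For every $M\in\N$, any finitely many members of $\mathcal Q$ take values in $M\Z$ at a common integer.
\end{enumerate}
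In that case $\mathcal Q\subset\Q[t]$, and $P$ may be chosen squarefree.
\end{lemma}

\begin{proof}
Suppose $P$ divides $q+b$, with $q\in\Q[t]$ and $b\in\R$. As $P$ is nonconstant, $-b$ is the remainder of $q$ modulo $P$. So $q+b\in P\,\Q[t]$, and (b) follows by making $P(n)$ sufficiently divisible.

Conversely, (b) gives $\mathcal Q\subset\Q[t]$, and by compactness $\mathcal Q$ has a common zero $z$ in the profinite completion $\widehat\Z$. The rational polynomials vanishing at $z$ form a proper radical ideal. Take for $P$ a generator with integer coefficients, or $P=t$ if the ideal is zero.
\end{proof}

\begin{lemma}\label{l:adm}
A point $c\in I$ is admissible if and only if $c+V$ meets $I^\circ$.
\end{lemma}

\begin{proof}
If $c+v\in I^\circ$ with $v\in V$, then $m\cdot c=m\cdot(c+v)<\frac12\|m\|_1$ for nonzero $m\in\Lambda$. If $c+V$ misses $I^\circ$, separation gives a nonzero $\lambda\in\spn_\R\Lambda$ with $\lambda\cdot c\ge\frac12\|\lambda\|_1$. This inequality says that $\lambda_ic_i\ge0$ for all $i$, and that $\lambda_i=0$ when $|c_i|<\frac12$. These conditions define a rational polyhedral cone in $\spn_\R\Lambda$, which therefore contains a nonzero point of $\Lambda$.
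\end{proof}

\subsection{Weighted ergodic averages}

By the correspondence principle \cite[Proposition 3.1]{BHK}, if $d^*(E)>0$ there are an ergodic invertible system $(X,\mu,T)$ and a set $B$ with $\mu(B)>0$ such that $d^*(\bigcap_i(E-n_i))\ge\mu(\bigcap_iT^{-n_i}B)$ for all finite families of integers $n_i$. We need the following special cases of results in \cite{BMR}. Our $W$ is compatible with every tuple to which we apply them.

\begin{theorem}[{\cite[Theorems B and 4.2]{BMR}}]\label{t:erg}
Let $g$ be a Hardy tuple with compatible weight $W$, and let $(X,\mu,T)$ be an invertible system.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If all shadows of $g$ vanish at one integer and $\mu(B)>0$, then
\[\lim_N\EW\,\mu\Bigl(B\cap\bigcap_iT^{-[g_i(n)]}B\Bigr)>0.\]
\item If $g_1-q$ is unbounded for all $q\in\R[t]$ and $T$ is ergodic, then $\EW T^{[g_1(n)]}h\to\int h\,d\mu$ in $L^2$ for bounded $h$.
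\item Suppose that all $g_i$ and all $g_i-g_j$, $i\ne j$, are unbounded, and that $g_i=O(|g_k|)$ for all $i$. There is $s$ such that $\EW a_n\prod_iT^{[g_i(n)]}h_i\to0$ in $L^2$ whenever $(a_n)$ and the $h_i$ are bounded and the $s$-th Host--Kra seminorm of $h_k$ is zero.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:half}
If $f$ is reduced and $\min_i\nT{f_i(n)-\frac12}\to0$ along $R\subset\N$, then $R$ has $W$-density zero.
\end{lemma}

\begin{proof}
If $f_i\in\Q[t]+\R+o(1)$, then $f_i(n)$ eventually stays away from $\frac12+\Z$, as $f$ is reduced. It suffices to show that every other $f_i(n)$ is equidistributed modulo $1$ for $W$-averages. If $f_i$ is a real polynomial plus $o(1)$, this follows from Weyl's well-distribution theorem by partial summation, since $W(n+1)-W(n)$ is bounded and eventually monotone. Otherwise apply Theorem~\ref{t:erg}(b) to $Qf_i$ and the rotation on $\Z/Q\Z$, for every $Q\in\N$.
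\end{proof}

The next lemma shows that one configuration from $Y$ produces many configurations along $f$.

\begin{lemma}[Propagation]\label{l:prop}
Let $y\in Y$, and let $O\subset I^\circ$ be an open set containing $y-[y]$. If $B=B_0\cap\bigcap_iT^{-[y_i]}B_i$ has positive measure, then
\[
\liminf_N\EW\,1_O(r(n))\,\mu\Bigl(B_0\cap\bigcap_iT^{-[f_i(n)]}B_i\Bigr)>0.
\]
\end{lemma}

\begin{proof}
Say $y\in Y_{n_0}$, and take $Q\in\N$ large. All shadows of $g=Q(f-y)$ vanish at $n_0$. Apply Theorem~\ref{t:erg}(a) to the tower of height $Q$ over $T$ and the copy of $B$ in its base. The $n$-th term vanishes unless $[g(n)]=Qu$ with $u\in\Z^k$, and then it equals $Q^{-1}\mu(B\cap\bigcap_iT^{-u_i}B)$. For such $n$ we have $\|f(n)-y-u\|_\infty\le1/(2Q)$, so $[f(n)]=[y]+u$ and $r(n)\in O$. Finally, $B\cap\bigcap_iT^{-u_i}B\subset B_0\cap\bigcap_iT^{-[f_i(n)]}B_i$.
\end{proof}

\subsection{Nilflows}

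A \emph{nilflow} is the action of a one-parameter subgroup $(a^t)$ on $G/\Gamma$, where $G$ is a connected, simply connected nilpotent Lie group and $\Gamma$ is a lattice. Orbit closures are minimal, uniquely ergodic nilflows; in particular, nil-Bohr sets have bounded gaps. We use exponential coordinates from a basis of $\spn_\Q\log\Gamma$. Then the group law is polynomial with rational coefficients, $\Gamma$ consists of rational points, and $\Gamma$ contains all points whose coordinates are sufficiently divisible integers. A closed connected subgroup $H$ has a rational Lie algebra exactly when $H\Gamma$ is closed. See \cite[Chapter 5]{CG} for these rationality facts.

The suspension flow of an ergodic nilsystem is a minimal nilflow, and its height function $\pi:G/\Gamma\to\T$ is induced by a homomorphism $G\to\R$. Indeed, the nilsystem embeds in a nilmanifold $X'$ of a connected, simply connected group, where it acts by some element $b$ \cite[Section 1.11]{Lei05a}. The suspension is then an orbit closure of the flow $(b^t,t)$ on $X'\times\T$.

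Given a nilflow, let $o$ be the base point of $(G/\Gamma)^{k+1}$ and let $m_\Delta$ be the Haar measure of the diagonal. Put
\[
\phi(y)=(a^{y_0},\dots,a^{y_k}),\qquad Z=\overline{\phi(\tilde Y)o}.
\]

\begin{lemma}\label{l:orbit}
The set $Z$ is a finite union of closed orbits of a closed connected subgroup $H\subset G^{k+1}$. For some $M\in\N$, one of these orbits contains $\phi(\tilde Y_n)o$ for all $n\in M\Z$. If the flow is minimal, the invariant probability measure of each orbit is a weak limit of averages of measures $\phi(\tilde y)_*m_\Delta$ with $y\in Y$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_l$ generate a dense subgroup of the linear space $U$ parallel to $\tilde Y_0$. Consider the polynomial orbit $\phi(\tilde p(n)+\sum m_jw_j)o$, indexed by $\Z^{1+l}$. By Leibman's theorem \cite[Theorem B]{Lei05b}, there are a closed connected $H$ and a finite-index subgroup of $\Z^{1+l}$ such that, on each coset, this sequence lies in a closed $H$-orbit and is well distributed there. Finite-index subgroups of a dense subgroup of $U$ are dense, which gives the first two claims.

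By well distribution, the averages over a F\o lner sequence in a coset converge uniformly under translation by a dense subgroup of $U$. By continuity they converge uniformly under translation by all of $U\supset\R\one$. If the flow is minimal, they therefore converge uniformly when $o$ is replaced by any diagonal point. Integrating against $m_\Delta$, which is invariant under $\phi(\R\one)$, gives the last claim.
\end{proof}

We also need a form of Chevalley's theorem that realizes subgroups as stabilizers.

\begin{lemma}\label{l:tensor}
Let $H\subset G^{k+1}$ be connected and rational. There are a polynomial representation of $G$ by upper unitriangular $d\times d$ matrices, defined over $\Q$, finitely many rational $H$-fixed tensors $F_j\in(\R^d)^{\otimes(k+1)}$, and a rational linear form $\mathrm{ev}$, with the following property. For every $g\in G^{k+1}$, the numbers $\mathrm{ev}(gF_j)$ are the coordinates of a point $\Sigma(g)\in gH$. In particular, the common stabilizer of the $F_j$ is $H$.
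\end{lemma}

\begin{proof}
A rational weak Mal'cev basis through the Lie algebra of $H$ gives a polynomial map $\Sigma$ with rational coefficients that selects one point from each coset $gH$; see \cite[Section 1.2]{CG}. Let the $F_j$ be its coordinates. Take rational coordinates on $G$ adapted to the lower central series, weighted by their depth. Let $\mathcal V$ be the space of polynomials on $G$ of weighted degree at most $D$. For large $D$ all $F_j$ lie in $\mathcal V^{\otimes(k+1)}$. The action $(gF)(x)=F(xg)$ on $\mathcal V$ is unitriangular in the monomial basis ordered by weighted degree. Let $\mathrm{ev}$ be evaluation at the identity.
\end{proof}

\section{Proof of the main results}

\subsection{Identities, orbit closures and obstructions}

Let $A^{(i)}$ denote $A$ acting in the $i$-th tensor slot. Since $\sum y_iA^{(i)}$ is nilpotent,
\begin{equation}\label{e:lin}
e_A(y)u=u\iff\sum_iy_iA^{(i)}u=0\qquad(y\in\CC^{k+1}).
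\end{equation}
So $\cN$ is a subspace. It contains $L^\perp$ by \eqref{e:id}, whence $\LN\subset L$.

To see that $\LB\subset\LN$, let $\lambda\in\cR$ and $\lambda_0=-\sum_{i\ge1}\lambda_i$. On a space with basis $b,b_0,\dots,b_k$ put $Ab=0$ and $Ab_i=\lambda_ib$. Let $u_i$ be the tensor with $b_i$ in slot $i$ and $b$ elsewhere, and let $u=\sum_iu_i-p_\lambda(0)b^{\otimes(k+1)}$. Then
\[
e_A(y)u=u+\Bigl(\sum_i\lambda_iy_i\Bigr)b^{\otimes(k+1)}.
\]
This is a unipotent identity, and it shows that $\lambda\perp\cN$.

\begin{proposition}\label{p:closure}
For $c\in\R^k$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $c\in C(\LN)$.
\item One intersective polynomial divides every coordinate of $q-e_A(\tilde c)u$, for every unipotent identity $(A,u,q)$.
\item $\phi(\tilde c)o\in Z$ for every nilflow.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $q(t)=e_A(\tilde p(t))u$ as polynomials.

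(a)$\Rightarrow$(b). Let $P$ witness (a), and divide with remainder: $p-c=Pp_1+p_2$. Then $\lambda\cdot p_2=0$ for $\lambda\in\LN$, so $p_2$ takes values in $\cN$. Hence $q=e_A(\tilde c+P\tilde p_1)u\equiv e_A(\tilde c)u$ modulo $P$.

(b)$\Rightarrow$(a). By Lemma~\ref{l:int} we may take the polynomial $P$ in (b) squarefree. If $\zeta\in\CC$ is a root, then $e_A(\tilde p(\zeta)-\tilde c)u=u$ for every identity. By \eqref{e:lin}, $p(\zeta)-c\in\cN\otimes\CC$. So for $\lambda\in\LN$ the polynomial $p_\lambda-\lambda\cdot c$ vanishes at all roots of $P$.

(c)$\Rightarrow$(b). Take finitely many identities and $M\in\N$. By forming a block diagonal sum, we may assume that they share the matrix $A$. Let $D$ be a common denominator for the coefficients of their right sides. Let $G$ be the unitriangular group, let $\Gamma$ consist of its integer matrices congruent to the identity modulo $MD$, and put $a^t=e^{-tA}$. By (c) there are $y^{(j)}\in\tilde Y_{n_j}$ and $\gamma_j\in\Gamma^{k+1}$ with $\phi(y^{(j)})\gamma_j\to\phi(\tilde c)$. Apply the inverses to $u$. For each of our identities,
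\[
\gamma_j^{-1}q(n_j)\longrightarrow e_A(\tilde c)u.
\]
The left side has coordinates in $D^{-1}\Z$, so it is eventually constant. It is also congruent to $q(n_j)$ modulo $M$. Lemma~\ref{l:int} now gives (b).

(b)$\Rightarrow$(c). Take $H$ and $M$ from Lemma~\ref{l:orbit}, and put $g_0=\phi(\tilde p(0))$. The orbit $Hg_0o$ is closed, so $H'=g_0^{-1}Hg_0$ is rational. Apply Lemma~\ref{l:tensor} to $H'$, and let $A$ be the matrix for which $a^{-t}$ acts as $e^{tA}$. For $n\in M\Z$ and $y\in\tilde Y_n$ we have $\phi(y)\in g_0H'\Gamma^{k+1}$. Hence
\[
e_A(y)\,g_0F_j=\phi(y)^{-1}g_0F_j\in\Gamma^{k+1}F_j
\]
is a rational tensor. It is therefore constant on the connected set $\tilde Y_n$, and the polynomial $q_j(t)=e_A(\tilde p(t))g_0F_j$ has rational coefficients. A polynomial relation valid for $n\in M\Z$ is valid for all $n$, so $(A,g_0F_j,q_j)$ is a unipotent identity.

Put $\theta(t)=\Sigma(\phi(\tilde p(t))^{-1}g_0)$ and $b=\Sigma(\phi(\tilde c)^{-1}g_0)$. Their coordinates are $\mathrm{ev}(q_j(t))$ and $\mathrm{ev}(e_A(\tilde c)g_0F_j)$. By (b), an intersective $P$ divides all coordinates of $\theta-b$, and $b$ is rational by Lemma~\ref{l:int}. So the coordinates of the group product $\theta(t)b^{-1}$ are rational polynomials divisible by $P$. Consequently $\theta(n)b^{-1}=\gamma\in\Gamma^{k+1}$ for some $n\in\Z$. This gives
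\[
\phi(\tilde p(n))^{-1}g_0H'=\gamma\,\phi(\tilde c)^{-1}g_0H',
\]
that is, $\phi(\tilde c)\in H\phi(\tilde p(n))\gamma$. Hence $\phi(\tilde c)o\in Z$.
\end{proof}

The Bohr part of the next proposition is a simultaneous version of the argument for Theorem~\ref{t:ORXZ}(c).

\begin{proposition}\label{p:obs}
Let $K\subset\R^k$ be compact. If $K\cap C(\LB)=\varnothing$, there is a basic Bohr set $E$ such that the sequence $(r(n))_{n\in S_f(E)}$ has no subsequence converging to a point of $K$. If $K\cap C(\LN)=\varnothing$, the same holds for $R_f(E)$ and some nil-Bohr set $E$.
\end{proposition}

\begin{proof}
In the first case let $c\in K$. By Lemma~\ref{l:int}, and since $\cR$ is closed under division by integers, there are finitely many $\lambda\in\cR$ for which the numbers $p_\lambda(n)-\lambda\cdot c$ are never all integers. These sequences are periodic modulo $1$. By compactness there are a finite $\cR_0\subset\cR$ and $\eta>0$ with
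\[
\max_{\lambda\in\cR_0}\nT{p_\lambda(n)-\lambda\cdot c}\ge\eta\qquad(n\in\Z,\ c\in K).
\]
Let $E$ have radius $\eta/(4k)$ and frequencies $\lambda_i$, for $\lambda\in\cR_0$ and $i\le k$. For $n\in S_f(E)$ and $\lambda\in\cR_0$ we have $\nT{\lambda\cdot[f(n)]}<\eta/2$. Since $\lambda\cdot[f(n)]=p_\lambda(n)-\lambda\cdot r(n)+o(1)$, the claim follows.

In the second case, each $c\in K$ satisfies $\phi(\tilde c)o\notin Z$ for some nilflow. This condition is open in $c$, so a finite product of nilflows works for all $c\in K$. Suppose that the claim fails for every nil-Bohr set of its base point. Then there are integers $n_j\to\infty$ and $x_j$ such that, with $u_j=[f(n_j)]$,
\[
r(n_j)\to c\in K,\qquad \phi(\tilde u_j+x_j\one)o\to o .
\]
Choose $v_j\in Y_{n_j}$ with $v_j-f(n_j)\to0$. Then $v_j-u_j\to c$, so $\phi(\tilde v_j+x_j\one)o\to\phi(\tilde c)o$. Thus $\phi(\tilde c)o\in Z$, a contradiction.
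\end{proof}

\subsection{Recurrence}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
The implications (i)$\Rightarrow$(ii) are clear.

\smallskip
\emph{Necessity of \textup{(iii)}.} Write $C$ for $C(\LB)$ or $C(\LN)$, and suppose that it has no admissible point. Let $K_0$ be the set of $c\in I$ with $m\cdot c\in p_m(\Z)+\Z$ for all $m$ in a basis of $\Lambda$. It is a finite union of slices $I\cap(c+V)$, and it contains all limit points of $r(n)$. Admissibility is constant on each slice, so the set $K$ of admissible points of $K_0$ is compact. Take $E$ from Proposition~\ref{p:obs}. Along its return set, all limit points of $r(n)$ lie in $K_0\setminus K\subset\partial I$. By Lemma~\ref{l:half} the return set has $W$-density zero.

If the $f_i$ are polynomials, then $r(n)\in K_0$ for all $n$. So all but finitely many returns $n$ have some $f_i(n)\in\frac12+\Z$. This is impossible if $f_i\in\Q[t]$, since $f$ is reduced. Otherwise it happens only finitely often, by Lagrange interpolation. So the return set is finite. If instead $f$ is not resonant, every point of $C\cap I$ would be admissible. So $C\cap I=\varnothing$, and Proposition~\ref{p:obs} with $K=I$ again gives a finite return set.

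\smallskip
\emph{Preparation for \textup{(iii)}$\Rightarrow$\textup{(i)}.} Let $c\in C$ be admissible, with intersective polynomial $P$, and put
\[
\Theta=\{v\in\R^k:\ \|v\|_\infty<\tfrac14,\ c+v\in I^\circ\}.
\]
By Lemma~\ref{l:adm} and convexity, $0$ lies in the closure of $\Theta\cap V$. Given a system $(X,\mu,T)$ and a set $B$, let $(a^t)$ be the suspension flow, let $\hat\mu$ be its measure, and put $\hat B=\{a^sx:x\in B,\ |s|<\frac18\}$. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $y-c\in\Z^k+\Theta$, then $y-[y]\in c+\Theta$. If moreover $x\in B$, $|s|<\frac18$ and $a^{y_i-c_i}a^sx\in\hat B$, then $T^{[y_i]}x\in B$.
\end{itemize}
Indeed, $a^{y_i-c_i}a^sx=a^{s'}T^{[y_i]}x$ with $|s'|<\frac38$. Now let $(X,\mu,T,B)$ correspond to $E$.

\smallskip
\emph{Sufficiency in Theorem \ref{B}.} We adapt the spectral proof of the Furstenberg--S\'ark\"ozy theorem. By the spectral theorem,
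\[
\Phi(v):=\prod_i\hat\mu(\hat B\cap a^{-v_i}\hat B)=\int e^{2\pi i\xi\cdot v}\,d\sigma(\xi)
\]
for a finite measure $\sigma$ on $\R^k$ with an atom at $0$. Choose $n_M$ with $M!\mid P(n_M)$. Define a mean $\mathbb M$ over the points $v=p(n)+w-c$ of $Y-c$ by three successive limits. First average over $w$ in large balls of $L^\perp$, then over $n\equiv n_M\pmod{M!}$, and then let $M\to\infty$.

We have $\mathbb M(e^{2\pi i\xi\cdot v})=1_{\cR}(\xi)$. Indeed, the first average removes $\xi\notin L$, and the second removes $\xi\in L\setminus\cR$ by Weyl's theorem. For $\xi\in\cR$ we have $p_\xi-\xi\cdot c\in P\,\Q[t]$, which is integer-valued on the progression once $M$ is large.

Let $\mathbb V$ be the image of $V$ in $\T^k$. It is the subtorus with annihilator $\Lambda$. For smooth $\psi$ on $\T^k$, dominated convergence gives
\[
\mathbb M(\psi\Phi)=\sum_{m\in\Z^k}\hat\psi(m)\,\sigma(\cR-m)=\int_{\mathbb V}\psi\Psi,
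\qquad
\Psi(v)=\sum_{m\in\Z^k/\Lambda}\sigma(\cR-m)e^{-2\pi im\cdot v}.
\]
The sets $\cR-m$ in the last sum are disjoint, so $\Psi$ is continuous on $\mathbb V$. Also $\Psi(0)>0$. Let $\psi\ge0$ be a narrow bump at a point of $\Theta\cap V$ close to $0$. Then $\mathbb M(\psi\Phi)\ne0$, so some $y\in Y$ satisfies $y-c\in\Z^k+\Theta$ and $\Phi(y-c)>0$. By $(*)$, $\mu(B\cap T^{-[y_i]}B)>0$ for all $i$. Apply Lemma~\ref{l:prop} to the product system $X^k$, with $B_0=B^k$ and $B_i=\{x:x_i\in B\}$. It shows that $\prod_i\mu(B\cap T^{-[f_i(n)]}B)>0$ on a set of positive lower $W$-density, which proves (i).

\smallskip
\emph{Sufficiency in Theorem \ref{C}: nilsystems.} Put $\chi(n)=1_{c+\Theta}(r(n))$. We shall prove that
\begin{equation}\label{e:goal}
\liminf_N\EW\,\chi(n)\,\mu\Bigl(B\cap\bigcap_iT^{-[f_i(n)]}B\Bigr)>0
\end{equation}
for every ergodic system and every $B$ of positive measure; this implies (i).

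First let $X$ be a nilsystem, so that its suspension is a minimal nilflow. By Proposition~\ref{p:closure}, $o\in\phi(\tilde c)^{-1}Z$. This set is a finite union of closed orbits of $H_1=\phi(\tilde c)^{-1}H\phi(\tilde c)$. It is invariant under the connected group $\phi(\R\one)$, and hence so is each of these orbits. By minimality, $H_1o$ contains the diagonal. Let $\nu$ be the invariant probability measure on $H_1o$.

Define $\tau(z)=(\pi(z_i)-\pi(z_0))_{i=1}^k\in\T^k$. It vanishes on the diagonal, and $\tau(hz)=\tau_*(h)+\tau(z)$ for a homomorphism $\tau_*:H_1\to\R^k$. The set $\tau(H_1o)$ is a subtorus. If $m\in\Z^k$ annihilates it, then $m\cdot y$ takes finitely many values modulo $1$ on $Y$, so $m\in\Lambda$ by Weyl's theorem. Hence $\tau_*(H_1)\supset V$. As $\tau_*$ is open onto its image, there are $h\in H_1$ arbitrarily near the identity with $\tau_*(h)\in\Theta$.

Let $\psi\ge0$ be continuous on $\T^k$ and positive exactly on the image of $\Theta$. Put $F(z)=\psi(\tau(z))\prod_{i=0}^k1_{\hat B}(z_i)$. The function
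\[
h\longmapsto\int F(hz)\,dm_\Delta(z)=\psi(\tau_*(h))\,\hat\mu\Bigl(\bigcap_{i=0}^kh_i^{-1}\hat B\Bigr)
\]
is continuous on $H_1$, and its second factor is positive near the identity. So it is positive on a nonempty open set. By Fubini's theorem there is $z\in H_1o$ for which $\{h:F(hz)>0\}$ has positive Haar measure. Thus $\int F\,d\nu>0$.

By Lemma~\ref{l:orbit}, $\nu$ is a weak limit of averages of the measures $\phi(\tilde y-\tilde c)_*m_\Delta$, $y\in Y$. All marginals of these measures equal $\hat\mu$. Approximating $1_{\hat B}$ in $L^1(\hat\mu)$ by continuous functions, we see that the integrals of $F$ also converge. So for some $y\in Y$,
\[
\psi(y-c)\,\hat\mu\Bigl(\hat B\cap\bigcap_ia^{-(y_i-c_i)}\hat B\Bigr)>0.
\]
Now $(*)$ and Lemma~\ref{l:prop}, with $O=c+\Theta$, give \eqref{e:goal}.

\smallskip
\emph{Sufficiency in Theorem \ref{C}: general systems.} Put $g=f-c$ and $f_0=g_0=0$. When $\chi(n)=1$ we have $|g_l(n)-[f_l(n)]|<\frac14$ for all $l$, and so
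\begin{equation}\label{e:diff}
[f_l(n)]-[f_j(n)]=[g_l(n)-g_j(n)].
\end{equation}
If $g_l-g_j$ is bounded, its limit is a constant divisible by $P$, hence zero. So in \eqref{e:goal} we may keep only a set $J\ni0$ of indices representing the classes of $g_0,\dots,g_k$ modulo bounded functions.

Let $\beta$ be the conditional expectation of $1_B$ on a Host--Kra factor of sufficiently high order. We claim that replacing each $1_B$ by $\beta$ changes $\EW\chi(n)\int\prod_{l\in J}T^{[f_l(n)]}1_B\,d\mu$ by $o(1)$. This is trivial if $J=\{0\}$. Otherwise, given $i\in J$, choose $j\in J$ with $|g_i-g_j|$ of maximal growth. Then $g_l-g_j=O(|g_i-g_j|)$ for all $l\in J$. Compose the integrand with $T^{-[f_j(n)]}$ and use \eqref{e:diff}. Theorem~\ref{t:erg}(c), applied to $(g_l-g_j)_{l\in J\setminus\{j\}}$ with $a_n=\chi(n)$, allows the replacement in position $i$. This proves the claim.

We finish with the usual inverse-limit argument of Furstenberg and Katznelson. Choose $0<\eta<1$ such that $B'=\{\beta>\eta\}$ has positive measure. The Host--Kra factor is an inverse limit of ergodic nilsystems \cite{HK}. So there is a set $B_1$ of positive measure in a nilsystem factor on which the conditional probability of $B'$ exceeds $1-\frac1{2(k+1)}$. Then, for all integers $u_l$,
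\[
\int\prod_{l\in J}T^{u_l}\beta\,d\mu\ \ge\ \tfrac12\eta^{k+1}\,\mu\Bigl(\bigcap_{l\in J}T^{-u_l}B_1\Bigr).
\]
Thus \eqref{e:goal} for $B_1$ implies \eqref{e:goal} for $B$.
\end{proof}

\subsection{Thickness}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose first that $\kappa=\kappa(f)<\infty$. Then no function in $\nabla(f')$ has a finite nonzero limit. So $\lambda\mapsto\lim(\lambda\cdot f+h)$ is a well-defined linear functional on the space of those $\lambda$ for which some $h\in\nabla(f')$ makes the limit finite. Its norm with respect to $\|\cdot\|_1$ is $\kappa$. By the Hahn--Banach theorem it equals $\lambda\mapsto\lambda\cdot c$ for some $c$ with $\|c\|_\infty=\kappa$.

Fix $\ell$ and consider the tuple $F=(f_i(t+j))_{i\le k,\,0\le j\le\ell}$. Put $c'_{ij}=c_i$. By Taylor's formula, $\gamma\cdot F=\lambda\cdot f+h+o(1)$, where $\lambda_i=\sum_j\gamma_{ij}$ and $h\in\nabla(f')$. Suppose this is a polynomial plus $o(1)$. The polynomial is constant, since otherwise a derivative of $\lambda\cdot f+h$ would have a finite nonzero limit. So every shadow of $F$ has the form $p_\gamma=\gamma\cdot c'$. In particular, $c'\in C(L)$ for the tuple $F$. Also, no $f_i$ is at bounded distance from a polynomial, and $F$ is reduced.

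(a) For nonzero $m$ in the group $\Lambda$ of $F$ we have $\lim m\cdot F=m\cdot c'\le\kappa\|m\|_1$. Under either hypothesis this is less than $\frac12\|m\|_1$, so $c'$ is admissible. By Theorem~\ref{C}, $R_F(E)$ has positive lower $W$-density. Each $n\in R_F(E)$ satisfies $n,\dots,n+\ell\in R_f(E)$.

(c) Let $g=m\cdot F$ be extremal, and put $M=\|m\|_1+1$. Suppose that $n$ is large and $n,\dots,n+\ell\in S_f(M\N)$. Then $m\cdot[F(n)]$ is a multiple of $M$ of absolute value at most $\|m\|_1+o(1)$, so it is zero. Therefore
\[
\sum_{i,j}\Bigl(\tfrac12|m_{ij}|-m_{ij}\,r_i(n+j)\Bigr)=\tfrac12\|m\|_1-g(n).
\]
All terms on the left are nonnegative. Fixing $(i,j)$ with $m_{ij}\ne0$, we get
\[
\nT{f_i(n+j)-\tfrac12}\le\tfrac12\|m\|_1-g(n)\longrightarrow0 .
\]
By Lemma~\ref{l:half}, these $n$ have $W$-density zero.

Now suppose that $g\ge\frac12\|m\|_1$ eventually and that $S_f(M\N)$ is thick. Then $f_i$ takes values in $\frac12+\Z$ on arbitrarily long intervals of integers. Choose $D\ge1$ with $f_i^{(D)}\to0$. On such intervals the $D$-th difference of $f_i$ is an integer tending to $0$, so it eventually vanishes. By the mean value theorem $f_i^{(D)}$ has arbitrarily large zeros. So $f_i$ is eventually a polynomial, which was excluded above.

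(b) We use the telescoping argument of \cite{ORXZ}, but keep the undifferentiated term. Choose $\lambda\cdot f+h\to b>K_\rho$ with $\|\lambda\|_1\le1$ and $h\in\nabla(f')$. Modulo $o(1)$, differentiation is nilpotent on $\nabla(f)$ and equals $\log(1+\Delta)$, where $\Delta$ is the forward difference. Hence $h=\Delta h_1+o(1)$ for a real combination $h_1$ of shifts $f_i(t+j)$; compare \cite[Lemma 2.3]{ORXZ}. Summing $M$ consecutive shifts gives
\[
\sum_{j=0}^{M-1}\lambda\cdot f(t+j)+h_1(t+M)-h_1(t)\longrightarrow Mb.
\]
The coefficients on the left have total absolute value at most $M+O(1)$. Take $M$ large and divide by $2Mb$. We obtain $\sum\gamma_{ij}f_i(t+j)\to\frac12$ with $K_\rho\|\gamma\|_1<\frac12$. So $\sum\gamma_{ij}\rho(f_i(n+j))$ stays away from $\Z$ for large $n$. If $E$ is a basic Bohr set with frequencies $\gamma_{ij}$ and small radius, the integers $\rho(f_i(n+j))$ cannot all lie in $E-E$.
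\end{proof}

\subsection{Computing the criterion}

Subtracting a constant vector from $f$ translates $Y$ and leaves $\cR$ and $\cN$ unchanged. So in computing $\LN$ we assume $p(0)=0$. Then $u=q(0)$ is rational in every identity. We use two simple facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $\lambda\cdot y\in\Q$ for all $y\in Y$, then $\lambda\in\cR$.
\item Let $D$ be a nilpotent endomorphism of a real or complex vector space $\fg$. Suppose that a subspace $\fh\subset\fg^{k+1}$ contains $(e^{-y_iD}\xi)_{i=0}^k$ for all $\xi\in\fg$ and all $y$ in some set. If the module generated over formal power series by the corresponding vectors $(e^{-y_it})_i$ contains $t^w$ times each standard basis vector, then $\fh\supset(D^w\fg)^{k+1}$.
\end{enumerate}
For (F1), note that $\lambda$ is constant on each connected set $Y_n$, and interpolate. For (F2), replace $\xi$ by its images under power series in $D$.

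If $\fh\subset\fg^{k+1}$ is a Lie subalgebra containing the diagonal, let $\fn_i\subset\fg$ be the intersection of $\fh$ with the $i$-th factor. It is an ideal of $\fg$.

\begin{proof}[Proof of Theorem \ref{D}\textup{(a)}]
Fix an identity $(A,u,q)$. In the first two cases we show that $e_A(\tilde v)u=u$ for all $v\perp\cR$.

In the first case $\cR=Y^\perp$. Order the coordinates of $v\mapsto e_A(\tilde v)u$ lexicographically. The partial derivatives of each coordinate are linear combinations of later ones. If the later ones are constant on $\spn Y$, the current one is affine there, say $b+\lambda\cdot v$ with $b\in\Q$. By (F1), $\lambda\in\cR=Y^\perp$, so it is constant too. By downward induction all coordinates are constant on $\spn Y=\cR^\perp$.

In the second case $\tilde Y$ spans $\R^{k+1}$. Let $\fg$ be the smallest rational Lie algebra of matrices that contains $A$. Let $\fh\subset\fg^{k+1}$ be the annihilator of $u$; it is a rational subalgebra. The rational tensor $q(n)$ is annihilated by $(A,\dots,A)$, and hence by the whole diagonal of $\fg^{k+1}$. So $\fh$ contains $(e^{-y_i\ad A}\xi)_i$ for all $y\in\tilde Y$ and $\xi\in\fg$. Since $0\in\tilde Y$ and $(1-e^{-y_it})_i=t(y+O(t))$, fact (F2) applies with $w=1$. Thus $\fn_i\supset[A,\fg]$. The set $\{\xi:[\xi,\fg]\subset\fn_i\}$ is a rational subalgebra containing $A$, so it is $\fg$. Hence $\fh\supset[\fg,\fg]^{k+1}$.

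Let $\theta$ be a rational linear form vanishing on $\fh$. Then $\theta\circ\log$ is a homomorphism on the complex group with Lie algebra $\fg^{k+1}\otimes\CC$. Let $y\in\tilde Y$, $g=(e^{y_iA})_i$ and $\sigma\in\operatorname{Aut}(\CC)$. As $u$ and $gu$ are rational, $g^{-1}g^\sigma$ fixes $u$. So $\theta(\log g)$ is fixed by every $\sigma$, and is therefore rational. By (F1), the form $v\mapsto\theta(0,v_1A,\dots,v_kA)$ belongs to $\cR$. Since $\theta$ was arbitrary, $v\perp\cR$ implies $(0,v_1A,\dots,v_kA)\in\fh$, as required.

Finally let $k\le2$, and put $L_0=\{\lambda\in L:p_\lambda\text{ is constant}\}$. If $L_0=0$, the second case applies. Otherwise $\dim L/L_0\le1$. Then either $\LB=L$, and there is nothing to prove, or $\LB=L_0$, and the first case applies.
\end{proof}

For part (b), let $f_0=0,f_1,\dots,f_k$ be distinct polynomials without constant term over a number field $\KK\subset\R$. The sequences $e^{-f_i(n)}$ have distinct growth rates. So there are integers $n_0,\dots,n_k$ for which $\det(e^{-tf_i(n_j)})\in\KK[[t]]$ is nonzero. Let $w\ge1$ be its order of vanishing at $0$; it can be found by a search.

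Let $\ff_s$ be the free $s$-step nilpotent complex Lie algebra with one generator $A_\iota$ for each embedding $\iota:\KK\to\CC$. Put $\phi_\iota(y)=(\exp y_iA_\iota)_{i=0}^k$. Let $\fh_s\subset\ff_s^{k+1}$ be the subalgebra generated by the coefficients, as polynomials in $t$ and $x$, of the logarithms of
\begin{equation}\label{e:gens}
\phi_\iota\bigl(\tilde f^\iota(t)\bigr)^{-1}\,\phi_{\iota'}\bigl(\tilde f^{\iota'}(t)+x\one\bigr),
\end{equation}
for all pairs $\iota,\iota'$.

\begin{proposition}\label{p:formula}
For every $s\ge s_0:=kw[\KK:\Q]$,
\[
\cN=\{v\in\R^k:\ (0,v_1A_{\mathrm{id}},\dots,v_kA_{\mathrm{id}})\in\fh_s\}.
\]
\end{proposition}

\begin{proof}
Call the right side $\cN_s$, and write $\ff=\ff_s$ and $\fh=\fh_s$.

We first show that $\cN_s=\cN_{s_0}$. Put $g=\phi_\iota(\tilde f^\iota(n))$. Multiplying \eqref{e:gens} on the right by the inverse of its value at $x=0$ shows that $g^{-1}\phi_{\iota'}(x\one)g\in\exp\fh$. Since the $A_{\iota'}$ generate $\ff$, we get
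\begin{equation}\label{e:twist}
\bigl(e^{-f_i^\iota(n)\ad A_\iota}\xi\bigr)_i\in\fh\qquad(\xi\in\ff,\ n\in\Z).
\end{equation}
In particular $\fh$ contains the diagonal. By Cramer's rule and (F2), $(\ad A_\iota)^w\ff\subset\fn_i$ for all $i$ and $\iota$.

Fix $i$, and let $j\ne i$. The $i$-th coordinates of those elements of $\fh$ whose $j$-th coordinate vanishes form an ideal of $\ff$. Choose $n$ with $f_i(n)\ne f_j(n)$, and subtract a diagonal element from \eqref{e:twist}. This shows that the ideal contains $[A_\iota,\ff]$ for each $\iota$, and so it contains $[\ff,\ff]$. Taking a bracket of $k$ such elements, one for each $j\ne i$, we see that $\fn_i$ contains all iterated brackets of $k$ elements of $[\ff,\ff]$.

So the lower central series of the derived algebra of $\ff/\fn_i$ has at most $k-1$ nonzero successive quotients. On each of them the operators $\ad A_\iota$ commute and have vanishing $w$-th powers. Any product of $w[\KK:\Q]$ of these operators is therefore zero there. Hence $\ff/\fn_i$ has step at most $1+(k-1)w[\KK:\Q]\le s_0$. Thus $\fh_s$ is the full preimage of $\fh_{s_0}$, and $\cN_s=\cN_{s_0}$.

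Next let $(A,u,q)$ be an identity with matrices of size $d$; we may now assume $s\ge d$. Extend each $\iota$ to an automorphism $\sigma_\iota$ of $\CC$, with $\sigma_{\mathrm{id}}$ trivial. As $u$ and $q$ are rational, $e_{A^{\sigma_\iota}}(\tilde f^\iota(t)+x\one)u=q(t)$. So under the homomorphism $A_\iota\mapsto A^{\sigma_\iota}$ the elements \eqref{e:gens} fix $u$, and $\fh$ annihilates $u$. This gives $\cN_s\subset\cN$.

Conversely, let $(\omega_j)$ be a basis of $\KK$ over $\Q$, and write $A_\iota=\sum_j\iota(\omega_j)\xi_j$. The $\xi_j$ generate $\ff$ freely and define a rational structure, in which $A_{\mathrm{id}}$ is real. The group $\operatorname{Aut}(\CC)$ permutes the expressions \eqref{e:gens}, so $\fh$ is rational. Apply Lemma~\ref{l:tensor} to the real points of $\exp\fh$. Each $F_j$ is fixed by \eqref{e:gens}, so $\phi_\iota(\tilde f^\iota(n)+x\one)F_j$ does not depend on $\iota$ or $x$. It is therefore Galois-invariant, hence rational. So $F_j$ gives a unipotent identity for the matrix of $A_{\mathrm{id}}$. If $v\in\cN$, then $\phi_{\mathrm{id}}(\tilde v)$ fixes every $F_j$, and so lies in $\exp\fh$. Thus $v\in\cN_s$.
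\end{proof}

\begin{proof}[Proof of Theorem \ref{D}\textup{(b)}]
Suppose $f_i-f_j$ is constant for some $0\le i<j\le k$. Then $v_i=v_j$ on $\cN$, where $v_0=0$, because $\LB\subset\LN$. We may merge the two tensor slots, since $e^{tA}\otimes e^{tA}$ is again the exponential of a strictly upper triangular matrix, and block sums allow different matrices in different slots. So $\cN$ is obtained from the corresponding space of the shorter tuple by repeating a coordinate. Hence Proposition~\ref{p:formula} computes $\LN$ in all cases by linear algebra over a number field.

Now make the original tuple reduced by adding small positive rational constants. By Theorem~\ref{C} it remains to decide whether $C(\LN)$ has an admissible point. Linear algebra over $\Q$ computes $\Lambda$, and decides whether some $\lambda\in\cR$ has nonconstant shadow. If none does, part (a) shows that $P=t$ serves for every point of $C(\LN)$.

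Otherwise we find an algebraic $\lambda\in\cR$ with $0\ne p_\lambda-p_\lambda(0)\in\Z[t]$. For $c\in C(\LN)\cap I$, Lemma~\ref{l:int} shows that $p_\lambda-\lambda\cdot c\in\Z[t]$, and its constant term is bounded. This leaves finitely many candidates for its divisor $P$, up to scalars. Intersectivity is decidable \cite{BB}.

For each remaining $P$, divisibility of all $p_\lambda-\lambda\cdot c$, $\lambda\in\LN$, is a linear condition on $c$. By Lemma~\ref{l:adm}, we need only decide whether a system of linear equations and inequalities with real algebraic coefficients has a solution.
\end{proof}

\section{Examples}

\begin{proof}[Proof of Example \ref{x1}]
Here $\nabla(f')$ is spanned by $t^{1/2},t^{-1/2},\dots$. So $\lambda\cdot f+h$ can converge only if $\lambda_1=-\beta\lambda_2$, and its limit is then $\lambda_2b$. Hence $\kappa=|b|/(1+|\beta|)$. Suppose $\kappa=\frac12$. If $\beta$ is rational, an integer multiple of $f_2-\beta f_1$ is a constant extremal combination. If $\beta$ is irrational, a convergent integer combination of shifts has $\sum_jm_{1j}=\sum_jm_{2j}=0$. Its limit is then $0$, so it is not extremal. Apply Theorem~\ref{A}.
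\end{proof}

\begin{proof}[Proof of Example \ref{x2}]
For both tuples, the shadows $p_\lambda$ with $\lambda\in\cR$ are the rational multiples of $t$. So $0\in C(\LB)$, and the first assertion follows from Theorems~\ref{B}, \ref{C} and~\ref{D}(a). If $E$ is a basic Bohr set, and $E'$ has the same frequencies and a third of the radius, then $S_f(E')\subset R_f(E)$ for any $f$. This gives the second assertion.

Now let $E=\{a\in2\N:\nT{\sqrt2a^2/4}<\frac1{16}\}$, which has positive density by Weyl's theorem. If $a,a+n,a+2n\in E$, then $n$ is even, and a second difference gives $\nT{\sqrt2n^2/2}<\frac14$. So $[\sqrt2n^2]$ is even and $[F(n)]$ is odd. Hence $a+[F(n)]\notin E$.
\end{proof}

\begin{proof}[Proof of Example \ref{x3}]
We use parity to force shrinking targets, as in \cite[Section 1.3]{BMR}. By a theorem of Griesmer \cite[Theorem 1.2]{Gri}, there are a set $S\subset\Z$ that is dense in the Bohr topology and a set $E_0$ with $d^*(E_0)>0$ and $(E_0-E_0)\cap S=\varnothing$. We may assume that $S=-S$, that $E_0\subset\N$, and that $E_0$ lies in one parity class.

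Put $t_j=e^{j^2}$. Since $\sqrt{t_{j+1}/t_j}=e^{j+1/2}$, nested intervals give $\alpha>0$ and integers $b_j$ such that, for all large $j$,
\begin{equation}\label{e:alpha}
\alpha\sqrt{t_j}-jb_j\in
\begin{cases}[0,j^{-1/2}]&\text{if }j\in S,\\[2pt] \frac12+[0,j^{-1/2}]&\text{if }j\notin S.\end{cases}
\end{equation}
Let $n$ be large. Then $[f_1(n)]=\lfloor h(n)\rfloor$ and $[f_3(n)]=\lfloor g(n)\rfloor$. The differences $[f_2(n)]-[f_1(n)]$ and $[f_4(n)]-[f_3(n)]$ lie in $\{0,1\}$. Both vanish exactly when
\begin{equation}\label{e:targets}
n\{h(n)\}<h(n)^{-1/2}\qquad\text{and}\qquad\{g(n)\}<3h(n)^{-1/2}.
\end{equation}

Suppose that $n\in S_f(E_0)$ is large, and let $j=\lfloor h(n)\rfloor$. By parity, \eqref{e:targets} holds. Then
\[
0\le n-t_j\le n\log(n/t_j)=n\,(h(n)-j)(h(n)+j)<2\sqrt{h(n)}.
\]
Hence $g(n)=jn+\alpha\sqrt{t_j}+o(1)$. By \eqref{e:alpha} and \eqref{e:targets}, $j\in S$. But $j=[f_1(n)]\in E_0-E_0$, a contradiction. So $S_f(E_0)$ is finite.

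Conversely, let $j\in S$ be large and $0\le n-t_j\le\sqrt j$. Then $0\le n(h(n)-j)\le(\frac12+o(1))j^{-1/2}$, so $g(n)-jn-\alpha\sqrt{t_j}\in[0,j^{-1/2}]$. Thus \eqref{e:targets} holds, and
\begin{equation}\label{e:values}
[f(n)]=\bigl(j,\ j,\ j(n+b_j),\ j(n+b_j)\bigr).
\end{equation}

Let $E$ be a basic Bohr set with frequency vector $\omega\in\T^d$ and radius $\varepsilon$, and use the maximum norm on $\T^d$. Fix $\ell$, and put $\delta=\varepsilon/(2\ell+2)$. Let $\Omega$ be the identity component of $\overline{\Z\omega}$; it is open in $\overline{\Z\omega}$. Choose $j_0\ge1$ with $j_0\omega\in\Omega$ and $\|j_0\omega\|<\delta$. The multiples of $j_0\omega$ are dense in $\Omega$, so $\{ij_0\omega:0\le i\le D\}$ is $\delta/2$-dense in $\Omega$ for some $D$.

As $S$ is symmetric and Bohr dense, there are arbitrarily large $j\in S$ for which $j\omega\in\Omega$, $\|j\omega\|<\delta$, and $\{ij\omega:0\le i\le D\}$ is $\delta$-dense in $\Omega$. One of the first $D+1$ integers $n\ge t_j$ then satisfies $\|j(n+b_j)\omega\|\le\delta$. For large $j$, \eqref{e:values} applies to $n,\dots,n+\ell$, and each of the resulting entries $u$ is positive with $\|u\omega\|\le\varepsilon/2$. Any $a\in\N$ with $\|a\omega\|<\varepsilon/2$ now shows that $n,\dots,n+\ell\in R_f(E)$.
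\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} D.~Berend and Y.~Bilu, Polynomials with roots modulo every integer, \emph{Proc. Amer. Math. Soc.} 124 (1996), 1663--1671.

\bibitem{BHK} V.~Bergelson, B.~Host and B.~Kra, Multiple recurrence and nilsequences, \emph{Invent. Math.} 160 (2005), 261--303.

\bibitem{BLL} V.~Bergelson, A.~Leibman and E.~Lesigne, Intersective polynomials and the polynomial Szemer\'edi theorem, \emph{Adv. Math.} 219 (2008), 369--388.

\bibitem{BMR} V.~Bergelson, J.~Moreira and F.~K.~Richter, Multiple ergodic averages along functions from a Hardy field: convergence, recurrence and combinatorial applications, \emph{Adv. Math.} 443 (2024), 109597. Corrected version: arXiv:2006.03558.

\bibitem{BR} V.~Bergelson and M.~Reilly, Weighted averages and applications to sets of multiple recurrence, arXiv:2609.16554 (2026).

\bibitem{CG} L.~Corwin and F.~P.~Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

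\bibitem{Gri} J.~T.~Griesmer, Separating Bohr denseness from measurable recurrence, \emph{Discrete Anal.} 2021, Paper No.~9.

\bibitem{HK} B.~Host and B.~Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} 161 (2005), 397--488.

\bibitem{Lei05a} A.~Leibman, Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold, \emph{Ergodic Theory Dynam. Systems} 25 (2005), 201--213.

\bibitem{Lei05b} A.~Leibman, Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold, \emph{Ergodic Theory Dynam. Systems} 25 (2005), 215--225.

\bibitem{Lei10} A.~Leibman, Orbit of the diagonal in the power of a nilmanifold, \emph{Trans. Amer. Math. Soc.} 362 (2010), 1619--1658.

\bibitem{OQY} K.~Ouyang, J.~Qiu and X.~Ye, Connectedness of polynomial diagonal orbit closures for minimal nilrotations and applications, arXiv:2608.22508 (2026).

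\bibitem{ORXZ} K.~Ouyang, S.~Rodr\'iguez-Mart\'in, L.~Xu and S.~Zhang, Bohr obstructions to recurrence along Hardy-field sequences, arXiv preprint, May 2026.

\end{thebibliography}

\end{document}
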